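\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\lp}{\ell_P^2}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qedd}{\hfill$\blacksquare$\medskip}

\title{Generalized entropy from the microstates\\ of a quantum isolated horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Isolated horizons provide a description of four-dimensional black holes in which the horizon states can be written down and counted. The account of this framework by Engle and Liko \cite{EL} culminates in the formula
\begin{equation}\label{old}
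S=\frac{\beta_0\,a_o}{4\beta\lp},\qquad \beta_0=0.274067\ldots,
\end{equation}
for the logarithm of the number of states with area close to $a_o$, where $\beta$ is the Barbero-Immirzi parameter. Finer counting adds the term $-\frac32\log a_o$. Semiclassical gravity has since produced a second notion of black hole entropy. When the mass is adjoined to the algebra of quantum fields outside the horizon, one obtains a von Neumann factor of type II$_\infty$, and the entropy defined by its trace is Bekenstein's generalized entropy.

Each of these results lacks something that the other supplies:
\begin{itemize}
\item Formula (\ref{old}) is the entropy of a single density matrix, the uniform mixture over an area window. A second law requires an entropy for states out of equilibrium, including states correlated with matter outside.
\item The type II entropy is defined for such states, but only up to an additive constant. Its trace comes from modular theory, and no microstates enter its construction.
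\item The changes in generalized entropy caused by a few quanta are of order one. To compare the two notions one must therefore control the microscopic entropy, state by state, with an error that tends to zero.
\end{itemize}
Is the type II entropy the entropy of the horizon microstates? We prove that for the $SU(2)$ quantum horizon of \cite{EL} it is. Let $A:=\beta_0a_o/(4\beta\lp)$, and couple the horizon through the first law to exterior fields, with a cutoff that is removed as $A\to\infty$. The operators acting on finitely many punctures, the exterior fields and the total energy then generate a type II$_\infty$ factor $\N$. The ordinary Hilbert space trace, divided by an explicit number $Z_A$, converges to the trace $\tau$ of $\N$.

Our main result, Proposition 4, concerns \emph{every} normal state $\Psi$ of $\N$ with integrable energy. The largest von Neumann entropy of a microscopic density matrix that reproduces $\Psi$ is
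\begin{equation}\label{new}
S=\log Z_A+S_\tau(\Psi)+o(1),
\end{equation}
where $S_\tau$ is the type II entropy. When this is finite, the maximizer is asymptotically unique. For a state $\psi$ of the fields and an energy profile $P$, equation (\ref{new}) becomes
\begin{equation}\label{gen}
S=\frac{\beta_0}{\beta}\,\frac{\langle\hat a\rangle}{4\lp}+S_{\rm out}-\int P\log P-\frac32\log A+\log c+o(1),
\end{equation}
with an explicit constant $c$. Formula (\ref{old}) is the leading term for one particular state. A generalized second law, valid for arbitrary energy-conserving unitary evolution of the microstates, follows as well.

The quantum horizon was constructed in \cite{ABK,ENPP}, and its states were counted in \cite{KM,ABBDV,ENPP2}; see \cite{BLV} for a review. Thermal descriptions of the punctures, including a KMS condition, were proposed in \cite{GP,Pran}. The type II algebra is due to Witten \cite{Wit} and to Chandrasekaran, Penington and Witten \cite{CPW}, building on \cite{LL}, and was developed in \cite{JSS,KLS}. The work closest to ours is that of Akers and Sorce \cite{AS}. They interpret type II entropy \emph{differences} between microcanonical windows as a \emph{relative} count of states, and ask about states in which the fields are excited. Type I approximations to the crossed product are constructed in \cite{Soni,Cont}, with suitably weighted sectors, and a topological prescription for the additive constant is proposed in \cite{Tsi}. Here the weights and the constant are computed from a given Hilbert space of horizon states. To our knowledge, the convergence (\ref{new}) has not previously been established in this or any other microscopic model of a horizon.

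We begin with the horizon states, their coupling to the exterior, and the counting estimate that we need. We then construct the limiting algebra and show that its trace counts states. After this we prove (\ref{new}), and derive from it the generalized entropy and its second law.

\section{Motivation from state counting and the first law}

\subsection{Horizon states as paths}

The horizon Hilbert space of \cite{EL} is
\[
\Hil^S=\bigoplus_n\bigoplus_{j_1,\dots,j_n}\Hil^{CS}_k(j_1,\dots,j_n),\qquad k=\frac{a_o}{2\pi\beta(1-\beta^2)\lp},
\]
and the area $\hat a$ has the value $8\pi\beta\lp\sum_p\sqrt{j_p(j_p+1)}$ on each summand. We assume $0<\beta<1$, so that the level $k$ is positive. We take this space as given. In particular the punctures are ordered, and each horizon state is assumed to be compatible with some physical bulk state, as is usual in deriving (\ref{old}).

Let $V_j$ be the representation of spin $j$, of dimension $d_j=2j+1$. A \emph{step} is a triple of spins $(s,j,s')$ with $j\ge\frac12$ and $V_{s'}\subset V_s\otimes V_j$. A \emph{path} is a finite, possibly empty, sequence of steps, each starting at the spin where the previous one ended. Fusing the punctures in order gives the standard orthonormal basis of $\Hil^S$. It consists of the paths from $0$ to $0$ whose steps all satisfy $s+j+s'\le k$.

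Let $\Hil\supset\Hil^S$ be the space spanned by all paths from $0$ to $0$. In any step of such a path, $s$ is at most the sum of the earlier puncture spins and $s'$ is at most the sum of the later ones. For a path of area $a$ we therefore have $s+j+s'\le\sum_pj_p\le a/(8\pi\beta\lp)$. It follows that \emph{every path of area at most $4a_o$ lies in $\Hil^S$}. We shall work in $\Hil$, and check that the states we construct lie in $\Hil^S$.

The number $\beta_0$ is defined by
\begin{equation}\label{beta0}
\sum_{j\ge1/2}q_j=1,\qquad q_j:=d_je^{-\epsilon_j},\qquad \epsilon_j:=2\pi\beta_0\sqrt{j(j+1)}.
\end{equation}
For a path $\gamma$, let $|\gamma|$ be the sum of $\epsilon_j$ over its steps. This is the eigenvalue of the dimensionless area $\hat A:=\beta_0\hat a/(4\beta\lp)$.

\subsection{Coupling to the exterior}

For a non-rotating, uncharged horizon the first law reads $\delta E_\Delta=\kappa\,\delta a/(8\pi G)$. Suppose the matter outside has Hamiltonian $H$. To first order, the total energy then exceeds that of the reference horizon by $TX$, where
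\begin{equation}\label{X}
X:=\hat A-A+h,\qquad h:=\frac HT,\qquad T:=\frac{\beta}{\beta_0}\,\frac{\hbar\kappa}{2\pi}.
\end{equation}
We adopt $X$ as the dimensionless total energy. At $\beta=\beta_0$ the temperature $T$ is Hawking's. States can be counted only if the matter has a cutoff, and all that we ask of the cutoff is that thermal correlation functions converge as it is removed. From now on $A$ runs through an arbitrary sequence tending to infinity.

\head{Definition 1. (Regulated exterior).}
\emph{Let $\M_\ext$ be a factor with a faithful normal state $\varphi$, and let $b\mapsto b(t)$ be the flow for which $\varphi$ is KMS at inverse temperature one. Let $\mathcal G$ be a countable set of generators of $\M_\ext$, closed under adjoints. A regulated exterior consists of finite-dimensional Hilbert spaces $\K_A$, self-adjoint operators $h_A$, and operators $b_A$ for $b\in\mathcal G$, such that: (i) $(b^*)_A=(b_A)^*$ and $\sup_A\|b_A\|<\infty$; (ii) $\|h_A\|=o(A)$; (iii) the Gibbs states $\varphi_A$ of $h_A$ satisfy
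\[
\varphi_A\big(b^1_A(t_1)\cdots b^r_A(t_r)\big)\longrightarrow\varphi\big(b^1(t_1)\cdots b^r(t_r)\big)
\]
for all $b^i\in\mathcal G$ and $t_i\in\R$, where $b_A(t)=e^{ith_A}b_Ae^{-ith_A}$.}

\medskip
Condition (ii) can always be arranged by removing the cutoff slowly. One can even arrange $\|h_A\|=o(\sqrt A)$. The quadratic term omitted from (\ref{X}), which is of order $(\hat A-A)^2/A$, then vanishes in the limit on bounded ranges of $X$.

The definition allows $\M_\ext=\mathbb C$, which is pure gravity, and any fixed finite system. It also allows a free Dirac field. To see this, let $h_1$ be the one-particle Hamiltonian in units of $T$, and let $\Pi_n$ be increasing finite-rank projections whose ranges together form a core for $h_1$. Use the Fock space over the range of $\Pi_n$, with the second quantization of $\Pi_nh_1\Pi_n$ as Hamiltonian, and let $n$ grow slowly with $A$. Since $\Pi_nh_1\Pi_n\to h_1$ in the strong resolvent sense, the thermal two-point functions converge, and Wick's theorem gives (iii). The limit is a gauge-invariant quasi-free state, so it generates a factor \cite{PS}.

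The microscopic system is now $\Hil\otimes\K_A$, with $X$ given by (\ref{X}) and $h=h_A$.

\subsection{Counting paths with an open end}

Once some of the punctures have been fixed, the remaining ones form a path from some spin $s$ to $0$. We count these paths by means of the measures
\[
U_s:=\sum_{\gamma:\,s\to0}e^{-|\gamma|}\,\delta_{|\gamma|}.
\]
Let $\mathcal F$ be the set of functions $f$ for which $e^{|x|}f(x)$ is bounded and has finitely many discontinuities. Put
\begin{equation}\label{c}
\bar\epsilon:=\sum_jq_j\epsilon_j,\qquad v:=\frac23\sum_jq_j\,j(j+1),\qquad c:=\frac{\sqrt{\bar\epsilon}}{2\sqrt\pi\,v^{3/2}}.
\end{equation}
The exponent and the power in the next estimate are those found for $s=0$ in \cite{KM,ABBDV,ENPP2}. We need the dependence on $s$ and on the test function, so we give a proof. It follows the Fourier method of non-lattice renewal theory \cite{Stone}.

\head{Proposition 1.}
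\emph{For every spin $s$ and every $f\in\mathcal F$,}
\begin{equation}\label{renewal}
\lim_{B\to\infty}B^{3/2}\int f(u-B)\,U_s(du)=c\,d_s\int f(x)\,dx.
\end{equation}

\noindent{\bf Proof.}
Let $\chi_j(\theta)=\sin(d_j\theta)/\sin\theta$, and let $dg=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. The number of paths from $s$ to $0$ with puncture spins $j_1,\dots,j_n$ is $\int\chi_s\chi_{j_1}\cdots\chi_{j_n}\,dg$. Define
\[
F(z,\theta):=\sum_{j\ge1/2}\chi_j(\theta)\,e^{-(1+z)\epsilon_j}.
\]
For real $t$, (\ref{beta0}) gives $1-|F(it,\theta)|\ge q_{1/2}(1-|\cos\theta|)\ge\frac12q_{1/2}\sin^2\theta$. The sum over $n$ therefore converges absolutely, $U_s$ is a finite measure, and
\begin{equation}\label{FT}
\int e^{-itu}\,U_s(du)=\int\frac{\chi_s(\theta)}{1-F(it,\theta)}\,dg.
\end{equation}
The denominator can vanish only at $\theta=0$ or $\theta=\pi$, and only if $e^{-it\epsilon_j}\chi_j(\theta)=d_j$ for every $j$. In that case both $2t\epsilon_{1/2}$ and $t\epsilon_1$ lie in $2\pi\mathbb Z$. The ratio $2\epsilon_{1/2}/\epsilon_1=\sqrt{3/2}$ is irrational, so $t=0$, and then $j=\frac12$ excludes $\theta=\pi$. The only zero is thus $(t,\theta)=(0,0)$.

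Near this point $F$ is analytic, and $1-F=\bar\epsilon z+v\theta^2+\cdots$. By the implicit function theorem,
\[
1-F(z,\theta)=(z+\zeta(\theta))\,E(z,\theta),\qquad \zeta(\theta)=\frac v{\bar\epsilon}\,\theta^2+O(\theta^4),
\]
with $\zeta$ real, $E$ analytic and $E(0,0)=\bar\epsilon$. Choose $\theta_0$ so small that $\zeta\ge v\theta^2/(2\bar\epsilon)$ on $[0,\theta_0]$, and put $r(\theta)=1/E(-\zeta(\theta),\theta)$. The difference
\[
\frac1{1-F(it,\theta)}-\mathbf 1_{\theta\le\theta_0}\,\frac{r(\theta)}{it+\zeta(\theta)}
\]
is smooth in $t$. Its $t$-derivatives are bounded on bounded intervals of $t$, uniformly in $\theta$.

Suppose first that $f(u)=\int\xi(t)e^{-itu}dt$ with $\xi\in C_c^\infty(\R)$. Multiply (\ref{FT}) by $\xi(t)e^{itB}$ and integrate over $t$. The smooth difference contributes $O(B^{-2})$, after two integrations by parts. In the other term we use $(it+\zeta)^{-1}=\int_0^\infty e^{-itu-\zeta u}du$. The result is
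\[
\int f(u-B)\,U_s(du)=\int_0^\infty k_s(u)f(u-B)\,du+O(B^{-2}),\qquad
k_s(u):=\int_0^{\theta_0}\chi_s\,r\,e^{-\zeta u}\,dg.
\]
Rescaling $\theta$ by $u^{-1/2}$ shows that $|k_s(u)|\le C(1+u)^{-3/2}$ and that
\[
u^{3/2}k_s(u)\longrightarrow\frac{2d_s}{\pi\bar\epsilon}\int_0^\infty\theta^2e^{-v\theta^2/\bar\epsilon}\,d\theta=c\,d_s.
\]
Write $x_+=\max(x,0)$. Because
\begin{equation}\label{elem}
B\le\big(1+(B+x)_+\big)(1+|x|)
\end{equation}
and $f$ decreases rapidly, dominated convergence proves (\ref{renewal}) for these $f$.

Now consider the positive measures $m_B(dx)=B^{3/2}U_s(B+dx)$. The class of functions just treated contains a strictly positive function $f_0$, for example a non-zero, non-negative member convolved with a Gaussian. It also contains every $e^{itx}f_0(x)$. By L\'evy's continuity theorem, $f_0m_B$ converges weakly to $c\,d_sf_0\,dx$. Hence $m_B\to c\,d_s\,dx$ vaguely. In particular $U_s([B,B+1])\le C(1+B_+)^{-3/2}$ for all real $B$, and (\ref{elem}) gives $m_B([x,x+1])\le C(1+|x|)^{3/2}$. The measures $e^{-|x|}m_B$ are therefore tight and converge weakly. This proves (\ref{renewal}) for all $f\in\mathcal F$.
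\qedd

\section{The horizon algebra}

\subsection{Puncture operators and the equilibrium state}

Let $\mu$ and $\nu$ be paths that start at $0$ and end at the same spin $s$. Define
\[
T_{\mu\nu}|\nu\gamma\rangle:=|\mu\gamma\rangle
\]
for every path $\gamma$ from $s$ to $0$, and let $T_{\mu\nu}$ annihilate the basis vectors that do not begin with $\nu$. This partial isometry replaces the first few punctures by others with the same total spin, and it may change their number. We have $T_{\mu\nu}^*=T_{\nu\mu}$, and the product of two such operators is either another one or zero. Their span is thus a unital $*$-algebra $\mathcal O$, of the kind introduced by Doplicher and Roberts \cite{DR}. The generators are eigenoperators of the area:
\begin{equation}\label{eig}
e^{it\hat A}\,T_{\mu\nu}\,e^{-it\hat A}=e^{it(|\mu|-|\nu|)}\,T_{\mu\nu}.
\end{equation}

Let us compute their traces. Take an operator $Y$ on $\K_A$, and an eigenbasis of $h_A$ with eigenvalues $E_i$. With $B_i:=A-|\mu|-E_i$, we have exactly
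\[
\Tr\big[(T_{\mu\nu}\otimes Y)f(X)e^{-X}\big]=\delta_{\mu\nu}\,e^{A-|\mu|}\sum_iY_{ii}\,e^{-E_i}\int f(u-B_i)\,U_s(du).
\]
By Definition 1(ii), $B_i/A\to1$ uniformly in $i$. Define
\begin{equation}\label{Z}
Z_A:=c\,A^{-3/2}e^A\;\Tr_{\K_A}e^{-h_A},\qquad \omega(T_{\mu\nu}):=\delta_{\mu\nu}\,d_s\,e^{-|\mu|}.
\end{equation}
For $f\in\mathcal F$, Proposition 1 then gives
\begin{equation}\label{one}
Z_A^{-1}\,\Tr\big[(T_{\mu\nu}\otimes Y)f(X)e^{-X}\big]=\omega(T_{\mu\nu})\,\varphi_A(Y)\int f\,dx+o(1)\|Y\|,
\end{equation}
uniformly in $Y$.

Take for the moment a trivial exterior and $f=e^x\mathbf 1_{[-1,1]}$. Equation (\ref{one}) exhibits $\omega$ as a limit of microcanonical states, so it is a well-defined state on the norm closure of $\mathcal O$. Put $\Delta=|\mu|-|\nu|$. Since $g(X)T_{\mu\nu}=T_{\mu\nu}\,g(X+\Delta)$, cyclicity of the trace gives
\[
\omega(T_{\mu\nu}O)=e^{-\Delta}\,\omega(OT_{\mu\nu})\qquad(O\in\mathcal O).
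\]
This is the KMS condition for the flow (\ref{eig}) at inverse temperature one. Indeed (\ref{beta0}) has the form of the equation that fixes the KMS temperature on a Cuntz algebra \cite{OP}.

Let $\M_\hor$ be the von Neumann algebra generated by $\mathcal O$ in the GNS representation of $\omega$. By the KMS condition, $\omega$ is faithful on $\M_\hor$, and (\ref{eig}) is its modular flow with time reversed \cite{Tak}.

\subsection{The crossed product and its type}

Put $\M:=\M_\hor\,\bar\otimes\,\M_\ext$ and $\Omega:=\omega\otimes\varphi$. Let $\N$ be the crossed product of $\M$ by the modular flow of $\Omega$. We use the following standard facts \cite{Tak,Terp}.

The algebra $\N$ is generated by $\M$ and by the unitaries $e^{itX}$ which implement the KMS flow of $\Omega$. We use the letter $X$ here in anticipation of Proposition 3. There is a faithful normal semifinite trace $\tau$ on $\N$. Every faithful normal state $\psi$ of $\M$ determines a self-adjoint operator $X_\psi$ affiliated with $\N$, with $X_\Omega=X$, such that
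\begin{align}
\tau\big(Y\,g(X_\psi)\big)&=\psi(Y)\int g(x)\,e^x\,dx\qquad(Y\in\M),\label{tau}\\
e^{itX}e^{-itX_\psi}&=[D\Omega:D\psi]_{-t}\in\M.\label{cocycle}
\end{align}
The right side of (\ref{cocycle}) is the Connes cocycle. Finally, $\N$ is a factor if and only if $\M$ is a factor of type III$_1$, and $\N$ is then of type II$_\infty$.

For path algebras with finitely many kinds of step, the type of a KMS state is known \cite{Oka}. In our case there are infinitely many spins, and we argue directly.

\head{Proposition 2.}
\emph{$\M_\hor$ and $\M$ are factors of type} III$_1$\emph{, and $\N$ is a factor of type} II$_\infty$.

\head{Proof.}
The tensor product of a type III$_1$ factor with any factor is of type III$_1$ \cite{CT}. It therefore suffices to take $\M_\ext=\mathbb C$ and to show that a central element $z\in\N$ with $0\le z\le1$ is a scalar.

Write $P_\mu=T_{\mu\mu}$, and let $g\in C_c(\R)$ be non-negative. If $\mu$ and $\nu$ both end at $s$, then
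\[
P_\mu\,g(X-|\mu|)=T_{\mu\nu}\,P_\nu\,g(X-|\nu|)\,T_{\nu\mu}.
\]
Hence $\tau(zP_\mu\,g(X-|\mu|))$ depends on $\mu$ only through $s$. By (\ref{tau}) it lies between $0$ and $d_s\int g\,e^xdx$. There is thus a measurable function $G$ with $0\le G\le1$ such that
\begin{equation}\label{G}
\tau\big(zP_\mu\,g(X-|\mu|)\big)=d_s\int G(s,x)\,g(x)\,e^x\,dx.
\end{equation}
Let $\mu'$ run over the extensions of $\mu$ by one step. Since $\sum_{s'}d_{s'}=d_sd_j$, equation (\ref{beta0}) gives $\sum\omega(P_{\mu'})=\omega(P_\mu)$. As $\omega$ is faithful, $\sum P_{\mu'}=P_\mu$ in $\M_\hor$. Substituting this into (\ref{G}), we find
\begin{equation}\label{harm}
G=\sum_jq_j\,Q_j\Theta_{\epsilon_j}G,
\end{equation}
where
\[
(\Theta_uG)(s,x)=G(s,x-u),\qquad (Q_jG)(s,x)=\sum_{V_{s'}\subset V_s\otimes V_j}\frac{d_{s'}}{d_sd_j}\,G(s',x).
\]
These are contractions on $L^\infty$. They commute because the fusion rules are commutative.

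We now use an observation of Foguel \cite{Fog}. Suppose $L_1,L_2$ are commuting contractions, $0<q<1$, and $G$ is fixed by $L=qL_1+(1-q)L_2$. Then $G$ is fixed by both $L_1$ and $L_2$. To see this, let $b_n(r)$ be the binomial probabilities with parameter $q$. Then
\[
\|L^n(L_1-L_2)\|\le\sum_r|b_n(r-1)-b_n(r)|=2\max_rb_n(r)\longrightarrow0,
\]
while $(L_1-L_2)G=L^n(L_1-L_2)G$ for every $n$.

Applied to (\ref{harm}), this gives $Q_jG=\Theta_{-\epsilon_j}G$ for each $j$. The fusion rule $Q_{1/2}^2=\frac14+\frac34Q_1$ then yields
\[
G=\tfrac14\,\Theta_{2\epsilon_{1/2}}G+\tfrac34\,\Theta_{2\epsilon_{1/2}-\epsilon_1}G.
\]
By the same observation, $G$ has the periods $2\epsilon_{1/2}$ and $2\epsilon_{1/2}-\epsilon_1$. These are incommensurate, so $G$ is independent of $x$ almost everywhere. It follows that $Q_{1/2}G=G$, which says
\[
2d_sG(s)=d_{s-1/2}\,G(s-\tfrac12)+d_{s+1/2}\,G(s+\tfrac12),\qquad d_{-1/2}=0.
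\]
By induction on $s$, $G$ equals a constant $z_0$.

We have shown that $\tau((z-z_0)T_{\mu\nu}\,g(X))=0$ when $\mu=\nu$. Let $\mu\ne\nu$. If neither path is an initial segment of the other, then $P_\nu P_\mu=0$, and the trace vanishes by cyclicity. Otherwise $|\mu|\ne|\nu|$. Conjugation by $e^{itX}$ then multiplies the trace by $e^{it(|\mu|-|\nu|)}$ and also leaves it unchanged, so it vanishes again. The operators $T_{\mu\nu}\,g(X)$ span a weakly dense $*$-subalgebra of $\N$. Therefore $g(X)(z-z_0)=0$ for all $g\in C_c(\R)$, and $z=z_0$.
\qedd

The subalgebra of $\N$ generated by $\M_\ext$ and $X$ is the crossed product used in \cite{Wit,CPW}, and $\tau$ restricts to its trace. Every density of that algebra is therefore a density of $\N$ with the same entropy, and the results below apply to it.

\subsection{The trace as a count of states}

To compare different values of $A$ we need a common set of names for the observables.

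\head{Definition 2. (Observables).}
\emph{Let $\W$ be the free unital $*$-algebra on the symbols $T_{\mu\nu}$, $b\in\mathcal G$, and $g(X)$ with $g\in C_c(\R)$, with the evident adjoints. For $w\in\W$, let $\pi_A(w)$ be the corresponding operator on $\Hil\otimes\K_A$, and let $\pi(w)$ be the corresponding element of $\N$.}

\medskip
For each $w$ the norms $\|\pi_A(w)\|$ are bounded in $A$. The algebra $\pi(\W)$ is $*$-strongly dense in $\N$.

\head{Proposition 3.}
\emph{For all $w\in\W$ and $f\in\mathcal F$,}
\begin{equation}\label{trace}
\lim_{A\to\infty}Z_A^{-1}\,\Tr\big[\pi_A(w)f(X)e^{-X}\big]=\tau\big[\pi(w)f(X)e^{-X}\big].
\end{equation}

\noindent{\bf Proof.}
We may take $w$ to be a monomial. By (\ref{one}), $Z_A^{-1}\Tr[|f|(X)e^{-X}]$ is bounded. Both sides of (\ref{trace}) are therefore continuous, uniformly in $A$, under uniform approximation of the functions $g$ that occur in $w$. So we may replace each $g$ by a Schwartz function and write $g(X)=\int\hat g(t)e^{itX}dt$.

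Move all the exponentials to the right. This multiplies each $T_{\mu\nu}$ by a phase and translates each $b_A$ in time. The left side of (\ref{trace}) becomes an integral, against an integrable function of the times, of uniformly bounded quantities
\[
Z_A^{-1}\,\Tr\big[(O\otimes Y_A)\,e^{it'X}f(X)e^{-X}\big].
\]
Here $O$ is a product of puncture operators, $Y_A$ is a product of translated operators $b_A$, and $t'$ is the sum of the times. By (\ref{one}) and Definition 1(iii), each of these converges to $\omega(O)\varphi(Y)\int e^{it'x}f\,dx$, where $Y$ is the corresponding product in $\M_\ext$. The same rearrangement in $\N$, followed by (\ref{tau}), gives exactly these limits as the integrand on the right side. Dominated convergence completes the proof.
\qedd

In particular, the uniform mixture over a window $|X|<\delta$ converges to the state with density proportional to $\mathbf 1_{|X|<\delta}$. Its restriction to $\M$ is the equilibrium state $\Omega$ at the temperature $T$ of (\ref{X}). The window has dimension $2Z_A\sinh\delta\,(1+o(1))$, and for a trivial exterior this gives back (\ref{old}).

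\section{Entropy of general states}

\subsection{Microstates and macrostates}

A microscopic density matrix $D$ has entropy $S(D)=-\Tr D\log D$. A normal state $\Psi$ of $\N$ has a density $\rho$, defined by $\Psi=\tau(\rho\,\cdot\,)$, and its entropy is
\[
S_\tau(\Psi):=\tau(\eta(\rho)),\qquad \eta(u):=-u\log u.
\]

\head{Definition 3. (Macrostate).}
\emph{A macrostate is a normal state $\Psi$ of $\N$ with $\Psi(|X|)<\infty$. A sequence of density matrices $D_A$ on $\Hil\otimes\K_A$ converges to $\Psi$ if $\Tr[D_A\pi_A(w)]\to\Psi(\pi(w))$ for all $w\in\W$. The sequence is tame if $|X|$ is uniformly integrable in the states $D_A$.}

\medskip
Any sequence supported in a fixed energy window is tame. In a tame sequence the probability that the area exceeds $2a_o$ tends to zero, and a given $w$ changes $\hat A$ by a bounded amount. For tame sequences in $\Hil^S\otimes\K_A$ it therefore makes no difference whether the puncture operators are defined on $\Hil$ or compressed to $\Hil^S$.

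It is convenient to express the entropies as relative entropies with respect to the positive functionals
\[
\sigma_A:=Z_A^{-1}\Tr\big(e^{-2X_+}\,\cdot\,\big),\qquad \sigma:=\tau\big(e^{-2X_+}\,\cdot\,\big).
\]
The functional $\sigma$ is faithful and normal, with $\sigma(1)=2$. Proposition 3 with $f=e^{-|x|}$ shows that $\sigma_A(\pi_A(w))\to\sigma(\pi(w))$. When $X_+$ has finite mean, Umegaki's expression for the relative entropy \cite{OhP} gives
\begin{align}
S(D)-\log Z_A&=2\,\Tr(DX_+)-S(D\|\sigma_A),\label{relA}\\
S_\tau(\Psi)&=2\,\Psi(X_+)-S(\Psi\|\sigma).\label{rel}
\end{align}
Since $S(\Psi\|\sigma)\ge-\log2$, the positive part of $\eta(\rho)$ is integrable, and $S_\tau(\Psi)\in[-\infty,\infty)$ for every macrostate.

We shall use Kosaki's variational formula \cite{Kos,OhP}. For normal positive functionals on a von Neumann algebra it states that
\begin{equation}\label{kos}
S(\Psi\|\sigma)=\sup\left\{\Psi(1)\log n-\int_{1/n}^\infty\Big[\Psi(y_t^*y_t)+t^{-1}\sigma(x_tx_t^*)\Big]\frac{dt}t\right\},\qquad y_t:=1-x_t.
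\end{equation}
The supremum is over $n\in\mathbb N$ and over step functions $x_t$ that equal $1$ for large $t$. These take finitely many values in any chosen $*$-strongly dense subspace containing $1$.

\subsection{The maximal entropy of a macrostate}

Many microscopic density matrices converge to the same macrostate. Following Jaynes \cite{Jay}, we ask for the one with the largest entropy. We have the following result.

\head{Proposition 4.}
\emph{For any regulated exterior the following statements hold.}
\begin{enumerate}
\item[(i)] \emph{If $D_A$ is tame and $S(D_A)-\log Z_A$ is bounded below, then a subsequence converges to a macrostate.}
\item[(ii)] \emph{If $D_A$ is tame and converges to a macrostate $\Psi$, then}
\[
\limsup_{A\to\infty}\big[S(D_A)-\log Z_A\big]\le S_\tau(\Psi).
\]
\item[(iii)] \emph{Every macrostate $\Psi$ is the limit of a tame sequence with}
\[
\lim_{A\to\infty}\big[S(D_A)-\log Z_A\big]=S_\tau(\Psi).
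\]
\emph{We call such a sequence optimal. It can be chosen with support in $\Hil^S\otimes\K_A$.}
\item[(iv)] \emph{If $S_\tau(\Psi)$ is finite, any two optimal sequences for $\Psi$ satisfy $\|D_A-D'_A\|_1\to0$.}
\item[(v)] \emph{Let $S_\tau(\Psi)$ be finite, $D_A$ optimal, and $r>0$. The largest probability that $D_A$ assigns to a subspace of dimension at most $rZ_A$ converges to the supremum of $\Psi(p)$ over projections $p\in\N$ with $\tau(p)\le r$.}
\end{enumerate}

\noindent{\bf Proof.}
\emph{Parts (i) and (ii).} Let $\mathcal C$ be the $C^*$-algebra obtained by completing $\W$ in the seminorm $\limsup_A\|\pi_A(w)\|$. It is separable, since $C_c(\R)$ is separable in the uniform norm. For $u,w\in\W$, Proposition 3 gives
\[
\sigma\big(\pi(u^*w^*wu)\big)\le\limsup_A\|\pi_A(w)\|^2\;\sigma\big(\pi(u^*u)\big).
\]
As $\sigma$ is faithful and $\pi(\W)$ is dense, $\pi$ extends to $\mathcal C$. Moreover, $\N$ is the von Neumann algebra generated by $\mathcal C$ in the GNS representation of $\sigma\circ\pi$.

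By separability, any sequence $D_A$ has a subsequence along which the expectation values converge to a state $\Psi$ of $\mathcal C$. Apply (\ref{kos}) in the bidual of $\mathcal C$, with step functions taking values in $\W$. Each expression in braces involves the values of $\Psi$ and $\sigma$ on finitely many elements of $\W$. It is therefore the limit of the corresponding expressions for $D_A$ and $\sigma_A$, and each of those is at most $S(D_A\|\sigma_A)$. Along the subsequence we thus have
\begin{equation}\label{lsc}
S(\Psi\|\sigma)\le\liminf_AS(D_A\|\sigma_A).
\end{equation}
Under the hypotheses of (i), the right side is finite by (\ref{relA}). Finite relative entropy forces the support of $\Psi$ in the bidual to lie under that of $\sigma$. Hence $\Psi$ is a normal state of $\N$.

Whenever $D_A$ converges to a normal state $\Psi$, the distribution of $X$ converges weakly. If the sequence is tame, it follows that $\Psi(|X|)<\infty$ and $\Tr(D_AX_+)\to\Psi(X_+)$. This finishes the proof of (i). By (\ref{kos}), the left side of (\ref{lsc}) has the same value when it is computed in $\N$. Combining (\ref{lsc}) with (\ref{relA}) and (\ref{rel}) gives (ii).

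\medskip\noindent
\emph{Part (iii).} We first treat a special class of densities. Let $u=g(X)\,w\,g(X)$, with $g\in C_c(\R)$ real, $w\in\W$ and $\pi(u)\ne0$. Put
\[
D_A^u:=\frac{\pi_A(u^*u)}{\Tr\,\pi_A(u^*u)},\qquad \rho_u:=\frac{\pi(u^*u)}{\tau(\pi(u^*u))}.
\]
For any $w'\in\W$, the element $w'u^*u$ ends in $g(X)$, so Proposition 3 applies to it with $f=g\,e^x$. Hence $D_A^u$ converges to the state with density $\rho_u$, and
\[
Z_A^{-1}\Tr\big[(Z_AD^u_A)^n\big]\longrightarrow\tau(\rho_u^n)\qquad(n\ge1).
\]
The operators $Z_AD_A^u$ are uniformly bounded. They are supported in a fixed window of $X$, whose dimension is $O(Z_A)$. Uniform approximation by polynomials without constant term now gives
\begin{equation}\label{spec}
Z_A^{-1}\,\Tr\,\Phi(Z_AD_A^u)\longrightarrow\tau(\Phi(\rho_u))
\end{equation}
for every continuous $\Phi$ with $\Phi(0)=0$. The choice $\Phi=\eta$ gives $S(D_A^u)-\log Z_A\to\tau(\eta(\rho_u))$. The mean of $|X|$ converges too, because the window is fixed.

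Next let $\rho$ be the density of an arbitrary macrostate. We claim that there are $u_i$ of the above form such that
\begin{equation}\label{approx}
\|\rho_{u_i}-\rho\|_1\to0,\qquad \tau(\rho_{u_i}|X|)\to\tau(\rho|X|),\qquad \liminf_i\tau(\eta(\rho_{u_i}))\ge\tau(\eta(\rho)).
\end{equation}
We make three successive approximations, each with the three properties in (\ref{approx}). In each of them the total trace tends to one, so normalizing does not affect the limits.
\begin{enumerate}
\item[(a)] Replace $\rho$ by $\min(\rho,n)$ with $n\ge1$. The positive part of $\eta(\rho)$ is unchanged. Its negative part, the density and the mean of $|X|$ converge monotonically as $n\to\infty$. We may therefore assume that $\rho$ is bounded, and then $\eta(\rho)$ is integrable.
\item[(b)] Replace $\rho$ by $p_R\rho\,p_R$, where $p_R=\mathbf 1_{|X|\le R}$. The first two properties are immediate as $R\to\infty$. The function $\eta$ is operator concave and vanishes at $0$, so the operator Jensen inequality \cite{HP} gives $\eta(p_R\rho\,p_R)\ge p_R\,\eta(\rho)\,p_R$. The trace of the right side tends to $\tau(\eta(\rho))$. We may therefore assume also that $\rho=p_R\rho\,p_R$.
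\item[(c)] By Kaplansky's density theorem, there are self-adjoint $w_i\in\W$ such that $\pi(w_i)$ is bounded and converges strongly to $\rho^{1/2}$. Choose a real $g\in C_c(\R)$ equal to $1$ on $[-R,R]$, and put $u_i=g(X)w_ig(X)$. Then $\pi(u_i^*u_i)\to\rho$ boundedly and strongly, under a fixed projection $p_{R'}$ of finite trace. Continuous functions of these operators converge in the same way, and so do their traces. All three properties follow.
\end{enumerate}
This proves the claim.

Finally, put $D_A=D_A^{u_{i(A)}}$, with $i(A)\to\infty$ sufficiently slowly. Specifically, we require that the support of $D_A$ lie in $|X|\le\sqrt A$. We also require the following quantities for $D^{u_i}_A$ to be within $1/i$ of their limits as $A\to\infty$: the entropy minus $\log Z_A$; the mean of $|X|$; the expectations of the first $i$ members of a fixed sequence in $\W$ that is dense in $\mathcal C$; and $\Tr(D_A^{u_i}-t/Z_A)_+$ for the first $i$ positive rationals $t$. The last limits exist by (\ref{spec}).

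By (\ref{approx}), $D_A$ converges to $\Psi$. The distribution of $X$ converges weakly and the mean of $|X|$ converges, so the sequence is tame. Also $\liminf[S(D_A)-\log Z_A]\ge S_\tau(\Psi)$, and (ii) turns this into the stated limit. On the support of $D_A$ we have $\hat A\le A+\sqrt A+\|h_A\|\le4A$ for large $A$. The support therefore lies in $\Hil^S\otimes\K_A$.

\medskip\noindent
\emph{Part (iv).} The mixture $\bar D_A=\frac12(D_A+D'_A)$ is tame and converges to $\Psi$. Pinsker's inequality gives
\[
S(\bar D_A)-\tfrac12S(D_A)-\tfrac12S(D'_A)=\tfrac12S(D_A\|\bar D_A)+\tfrac12S(D'_A\|\bar D_A)\ge\tfrac18\|D_A-D'_A\|_1^2.
\]
By (ii) and optimality, the left side has $\limsup$ at most zero.

\medskip\noindent
\emph{Part (v).} Put $\Lambda_A(t)=\Tr(D_A-t/Z_A)_+$ and $\Lambda(t)=\tau((\rho-t)_+)$. We have $\Lambda(t)=\sup\tau((\rho-t)y)$ over $0\le y\le1$ of finite trace, and similarly for $\Lambda_A$. Both are therefore $1$-Lipschitz in the trace norm of the density. For the sequence constructed in (iii), it follows that $\Lambda_A(t)\to\Lambda(t)$ at all rational $t\ge0$. By (iv) the same holds for every optimal sequence. These functions are monotone and $\Lambda$ is continuous, so the convergence is uniform on bounded intervals.

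The sum of the $n$ largest eigenvalues of $D_A$ is $\inf_{t\ge0}[nt/Z_A+\Lambda_A(t)]$. In a type II factor, the supremum in (v) is likewise $\inf_{t\ge0}[rt+\Lambda(t)]$ \cite{FK}. Take $n=\lfloor rZ_A\rfloor$, so that $n/Z_A\to r$. Both expressions equal $1$ at $t=0$, so for large $A$ both infima may be restricted to $t\le2/r$. They therefore converge.
\qedd

Part (i) shows that nothing is lost by using $\N$: tame states with entropy within a constant of $\log Z_A$ have no other limits. Part (v) extends the Boltzmann formula beyond the microcanonical ensemble. It gives the absolute number of microstates needed to carry a given probability, also when the fields are excited. Within this model, it supplies the state-counting interpretation of smooth max-entropies asked for in \cite{AS}.

\subsection{Generalized entropy}

It remains to express $S_\tau$ in terms of area and matter entropy. Let $\psi$ be any faithful normal state of $\M$ with $S(\psi\|\Omega)<\infty$, and let $P$ be a bounded probability density on $\R$ of compact support. By (\ref{tau}),
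\begin{equation}\label{rhoP}
\rho=P(X_\psi)\,e^{-X_\psi}
\end{equation}
is the density of a normal state $\Psi$ which restricts to $\psi$ on $\M$. The computation of its type II entropy below is an exact form of the one in \cite{CPW}, and is close to those in \cite{JSS,KLS}. What Proposition 4 adds is that the answer is the entropy of an actual density matrix, with no undetermined constant.

\head{Proposition 5.}
\emph{The state (\ref{rhoP}) is a macrostate, and every optimal sequence for it satisfies
\[
S(D_A)=\frac{\beta_0}{\beta}\,\frac{\langle\hat a\rangle}{4\lp}+S_{\rm out}-\int P\log P-\frac32\log A+\log c+o(1).
\]
Here $c$ is given by (\ref{c}), expectation values are taken in $D_A$, and}
\begin{equation}\label{Sout}
S_{\rm out}:=\langle h_A\rangle+\log\Tr\,e^{-h_A}-S(\psi\|\Omega).
\end{equation}

\noindent{\bf Proof.}
Equation (\ref{tau}) gives
\[
S_\tau(\Psi)=\int xP(x)\,dx-\int P\log P.
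\]
Equations (\ref{tau}) and (\ref{cocycle}) together give
\[
\Psi(e^{itX})=\psi\big([D\Omega:D\psi]_{-t}\big)\int e^{itx}P(x)\,dx.
\]
The first factor equals $\langle\xi_\psi,\Delta_{\Omega,\psi}^{-it}\,\xi_\psi\rangle$, where $\xi_\psi$ is the vector representing $\psi$ and $\Delta_{\Omega,\psi}$ is the relative modular operator. It is thus the characteristic function of $L=-\log\Delta_{\Omega,\psi}$ in the vector $\xi_\psi$. The mean of $e^{-L}$ is at most one, and the mean of $L$ is $S(\psi\|\Omega)$ by Araki's definition. So $L$ is integrable, and $X$ is distributed as the sum of $L$ and an independent variable with density $P$. Hence $\Psi$ is a macrostate, and
\[
S_\tau(\Psi)=\Psi(X)-S(\psi\|\Omega)-\int P\log P.
\]
For a tame sequence converging to $\Psi$ we have $\Psi(X)=\langle\hat A\rangle-A+\langle h_A\rangle+o(1)$. Adding $\log Z_A$ from (\ref{Z}) gives the result.
\qedd

To interpret (\ref{Sout}), take $\psi=\omega\otimes\psi_\ext$, so that $S(\psi\|\Omega)=S(\psi_\ext\|\varphi)$. If the exterior is a fixed finite system, $S_{\rm out}$ converges to the von Neumann entropy of $\psi_\ext$. For a quantum field, (\ref{Sout}) is the usual definition of the regulated exterior entropy through relative entropy \cite{Wall}. The term $-\int P\log P$ is the entropy of the energy fluctuations. With $\beta=\beta_0$, the first two terms in Proposition 5 are Bekenstein's generalized entropy.

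\subsection{The second law}

Because Proposition 4 contains both an upper bound and its attainment, Jaynes' argument for the second law \cite{Jay} applies. It needs no assumption about the form of the interaction.

\head{Proposition 6.}
\emph{Let $D_A$ be optimal for a macrostate $\Psi$ of finite entropy, and let $W_A$ be any unitaries that commute with $X$. Then every subsequence of $W_AD_AW_A^*$ has a further subsequence converging to a macrostate, and every such limit $\Psi'$ satisfies $S_\tau(\Psi')\ge S_\tau(\Psi)$.}

\head{Proof.}
Conjugation by $W_A$ preserves the entropy and the distribution of $X$. The new sequence is therefore tame, and its entropy is $\log Z_A+S_\tau(\Psi)+o(1)$. Now apply parts (i) and (ii) of Proposition 4.
\qedd

The unitaries may act on all the punctures and all the exterior modes at once, and may depend on $A$ in any way. The condition on the initial state cannot simply be dropped. The inverse unitaries take the final microstate back to the initial one, so they lower the macroscopic entropy whenever the original process raised it.

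\section{Summary and discussion}

We have extended the entropy formula for a quantum isolated horizon from the microcanonical ensemble to every macrostate of the horizon and its exterior, with an error that tends to zero. At large area, the observables generate the crossed product of a type III$_1$ factor by its modular flow, and the trace of this algebra is the limit of the count of microstates. Each macrostate of finite entropy has an asymptotically unique density matrix of largest entropy. That entropy is the generalized entropy, including its additive constant, and it obeys a second law.

Two features of the quantum horizon do the work. The first is equation (\ref{beta0}), which sets the growth rate of the number of states and also makes the limiting state consistent under the addition of a puncture. The second is the incommensurability of the areas of spins $\frac12$ and $1$, which we used in Propositions 1 and 2. Suppose instead that all the $\epsilon_j$ were integer multiples of one number $\epsilon$, and that there were no exterior. The count in a short window would then oscillate with $A$, and $e^{2\pi iX/\epsilon}$ would be central in the crossed product. The unequal spacing of the area spectrum is thus needed for the horizon by itself to produce a type II factor.

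The scope of these results is that of the model in Section 2. The horizon is spherical, its punctures are ordered, and the bulk constraints enter only through the compatibility assumption that also underlies (\ref{old}). The exterior is a regulated quantum system on a fixed background, tied to the horizon by the first law. We have not derived it from the dynamics of loop quantum gravity. Nor have we derived the value of $\beta$. The results hold for all $0<\beta<1$, and the single choice $\beta=\beta_0$ gives both the Hawking temperature in (\ref{X}) and the coefficient $\frac14$ in (\ref{gen}), for all the states considered. We have not treated rotating or charged horizons, for which the remaining terms of the first law would enter the definition of $X$.

\end{document}
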